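\documentclass[11pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,framed,enumerate}
\usepackage[numbers]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\prop}[1]{PROP$^*{#1}$}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}

\title{Democratic Proportionality for\\ Any Number of Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the division of $m$ indivisible goods among $k$ arbitrarily large groups, whose members share their group's bundle and have additive valuations. Segal-Halevi and Suksompong showed that approximate proportionality can be guaranteed to a fraction $1/k$ of every group, and asked for guarantees that do not deteriorate with $k$. We show that the threshold is $1/2$ for every $k$. For each $\eps>0$, there is always an allocation that is proportional up to a constant number of goods for a fraction $1/2-\eps$ of every group. The constant depends only on $\eps$, and no constant suffices for a fraction above $1/2$. We also find the whole trade-off. If an agent may fall short of her proportional share by $c$ times her value for her best good, then the largest fraction that can be guaranteed is
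\[
\Phi\bigg(\frac{2kc}{\sqrt{m(k-1)}}\bigg)+O(c^{-1/61}),
\]
uniformly in $k$ and $m$, where $\Phi$ is the standard normal distribution function. Our protocol combines a lottery with a spectral correction and iterated rounding.
\end{abstract}

\section{Introduction}
When goods are given to towns, departments or families, everyone in a group uses the same bundle, although the members may disagree about its worth. If the goods are indivisible and the groups are large, the disagreement cannot be resolved to everyone's satisfaction. There may be no allocation that gives all agents a positive fraction of their maximin share~\citep{Suk18}. To make an allocation proportional ``up to $c$ goods'' for all $n$ agents, one needs $c$ of order $\sqrt n$, already for two groups~\citep{MS22}.

\citet{SS19} proposed to ask for less than unanimity. They call an allocation \emph{$h$-democratic fair} if a fraction at least $h$ of every group finds it fair, and they look for the largest $h$ that can always be attained. For two groups, they proved that the answer is $1/2$ for both approximate envy-freeness and approximate proportionality. For $k$ groups, they guaranteed both notions to a fraction $1/k$, and showed that this is optimal for envy-freeness. Their only guarantees to a fraction independent of $k$ promise an agent the value of a single good. They left open whether stronger guarantees can be made to a constant fraction of every group, and in particular to half of it. This leads to our question:
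\begin{quote}
\emph{When there are many groups, what fraction of each can be promised approximately its proportional share?}
\end{quote}

\subsection{Results and techniques}
We show that proportionality, unlike envy-freeness, suffers essentially no loss in this fraction as the number of groups grows. Valuations are additive throughout, and none of our bounds depends on the sizes of the groups.

We begin (\textbf{Section~\ref{sec:negative}}) with upper bounds on $h$. Next (\textbf{Section~\ref{sec:protocol}}) we present and analyze a protocol for $k$ groups. Finally (\textbf{Section~\ref{sec:guarantees}}) we derive three guarantees from it.

The first is that proportionality up to $O(\eps^{-60})$ goods can be guaranteed to a fraction $1/2-\eps$ of every group (Theorem~\ref{thm:half}). The fraction $1/2$ cannot be exceeded with any constant number of goods. If the proportional share is also discounted by a factor $1-\eps$, then a fraction $1-\eps$ of every group can be satisfied.

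The second determines the trade-off between the fraction and the slack (Theorem~\ref{thm:curve}). Let
\[
\nu:=\frac{\sqrt{m(k-1)}}{2k},
\]
where $m$ is the number of goods. If each agent tolerates a shortfall of $c$ times her value for her best good, then the optimal fraction is $\Phi(c/\nu)+O(c^{-1/61})$, for all $k$ and $m$. In particular, the slack that is needed jumps at $h=1/2$ from a constant to order $\sqrt{m/k}$; see Table~\ref{tab:summary}.

The third compares our protocol with a uniformly random allocation (Theorem~\ref{thm:lottery}). Suppose that each agent names a target no larger than her proportional share. The fraction of a group that a random allocation satisfies \emph{in expectation} can be satisfied in \emph{all groups at once}, up to $\eps$ and a constant number of goods. It follows that the general upper bound of \citep{SS19} for binary agents is tight in the same sense.

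\begin{table}[t]
\centering
\begin{tabular}{|c||c|c|}
\hline
$h$ & Envy-freeness & Proportionality\\
\hline\hline
$(0,\,1/k]$ & Yes \citep{SS19} & Yes \citep{SS19}\\
\hline
$(1/k,\,1/2)$ & No \citep{SS19} & \textbf{Yes} (Thm.~\ref{thm:half})\\
\hline
$1/2$ & No \citep{SS19} & ?\\
\hline
$(1/2,\,1)$ & No \citep{SS19} & \textbf{No}; the least slack is $(\Phi^{-1}(h)+o(1))\nu$ (Cor.~\ref{cor:phase})\\
\hline
\end{tabular}
\caption{Can a fraction $h$ of each of $k\geq3$ groups be satisfied up to a number of goods that depends only on $h$?}
\label{tab:summary}
\end{table}

A random allocation gives an agent her proportional share, up to a few goods, with probability about $1/2$ or more. There are two obstacles to turning this into a democratic guarantee. First, members with similar valuations are lucky or unlucky together. We attach weights to the members and use them to shrink the outcome of the lottery in the directions on which many members agree. After this correction, the normalized deviations of two typical members are almost uncorrelated. Second, when $k$ is large, some group will be unlucky in any case. We therefore first divide the goods deterministically among \emph{blocs} of boundedly many groups, and hold a separate lottery in each bloc. A single rounding lemma carries out this division and also makes the corrected allocation integral.

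\subsection{Related work}
The closest work is that of \citet{SS19}, described above. As far as we know, their fraction $1/k$ was the best available for proportionality up to a number of goods independent of the instance.

Later work on groups has mostly concerned unanimous fairness. \citet{MS22} connected it to discrepancy theory. Their bounds were sharpened for envy-freeness by \citet{MM26} and \citet{Dup26}, and for proportionality by \citet{SSCK26}. \citet{MS24} obtained tight ordinal maximin share guarantees. \citet{GY25} used iterated rounding to give the $j$th member of every group proportionality up to $j$ goods. In all these results, the slack needed to satisfy a constant fraction grows with the size of the groups. For individual agents, guarantees to a fraction of the population were studied by \citet{HS21} and \citet{EG26}.

Our tools build on known ideas. The rounding lemma follows the iterated rounding of \citet{BF81}, and releases a player who has few fractional goods, as in \citep{ST93,GY25}. Controlling Euclidean error by moving orthogonally to the current error and to large eigenvectors comes from \citet{BG17}, \citet{Lar19} and \citet{Ban19}. Our weights are a regularized version of Lewis weights~\citep{Lew78} and of Forster's transform~\citep{For02}. Covariance matrices of the form $(I+N)^{-1}$ also appear in the Gram--Schmidt walk design~\citep{HSSZ24}. Treating each agent's best goods separately, as we do in Theorem~\ref{thm:half}, follows \citep{MS22}.

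\section{Preliminaries}
\subsection{Goods and agents}
A set $G$ of $m$ goods is to be divided among $k\geq2$ nonempty groups. An \emph{allocation} is a partition $(G_1,\dots,G_k)$ of $G$. Each agent has a utility vector $u\in\mathbb{R}_{\geq0}^G$, and a member of group $i$ receives utility $u(G_i)=\sum_{g\in G_i}u(g)$. We write $u_{\max}=\max_g u(g)$. An agent is \emph{binary} if $u\in\{0,1\}^G$, and she \emph{desires} the goods that she values at $1$.

We denote the indicator vector of $S\subseteq G$ by $\one_S$, and set $\one=\one_G$. A \emph{fractional allocation} is a list of nonnegative vectors that sum to $\one$. For $u\in\mathbb{R}^G$, let
\[
\sd(u):=\frac{\sqrt{k-1}}{k}\,\|u\|_2 .
\]
This is the standard deviation of $u(G_i)$ under the \emph{uniform lottery}, which gives each good independently to a uniformly random group. All constants hidden in $O(\cdot)$ are absolute.

\subsection{Fairness notions}
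\begin{definition}
For a member of group $i$ with utility vector $u$, an allocation is
\begin{itemize}
\item \emph{\prop{\ell}} if $u(G_i)\geq u(G\setminus C)/k$ for some $C\subseteq G\setminus G_i$ with $|C|\leq\ell$;
\item \emph{PROP$c$} (proportional up to $c$ goods) if $u(G_i\cup C)\geq u(G)/k$ for some $C\subseteq G\setminus G_i$ with $|C|\leq c$;
\item \emph{PROP-minus-$c$} if $u(G_i)\geq u(G)/k-c\,u_{\max}$;
\item \emph{$1$-out-of-$\ell$ MMS-fair} if every partition of $G$ into $\ell$ bundles has a bundle that she values at most $u(G_i)$. For $\ell=k$ we say \emph{MMS-fair}.
\end{itemize}
For each notion, an allocation is \emph{$h$-democratic} if it satisfies the notion for a fraction at least $h$ of every group.
\end{definition}

The first notion is the one used in \citep{SS19}. If $|C|\leq ck$, then the $c$ best goods of $C$ are worth at least $u(C)/k$. Hence, for every positive integer $c$,
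\[
\text{\prop{(ck)}}\ \rightarrow\ \text{PROP}c\ \rightarrow\ \text{PROP-minus-}c .
\]
Let $h(k,m,c)$ be the largest $h$ such that every instance with $k$ groups and $m$ goods has an $h$-democratic PROP-minus-$c$ allocation.

\subsection{Normal approximation}
We use the following standard facts.
\begin{enumerate}[(N1)]
\item For $x\geq0$ and $\lambda\geq1$, we have $\Phi(\lambda x)-\Phi(x)\leq\lambda-1$. For $x>0$, we have $\Phi(x)\geq1-1/x^2$.
\item (Berry--Esseen; see \citep{She10}.) Let $X$ be a sum of independent centered variables bounded by $1$ in absolute value, with variance $\sigma^2>0$. Then $|\Pr[X\geq-x]-\Phi(x/\sigma)|\leq1/\sigma$ for all $x$.
\item (Lindeberg.) Let $X=\sum_g X_g$ be a sum of independent centered vectors in $\mathbb{R}^2$, and let $X^*$ be a centered Gaussian vector with the same covariance. If all third partial derivatives of $F$ are bounded by $M$, then $|\E F(X)-\E F(X^*)|=O(M\sum_g\E\|X_g\|_2^3)$.
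\item (Gaussian interpolation.) Let $X,X'$ be centered and jointly Gaussian, and let $\psi,\chi$ be smooth. Then
\begin{align*}
|\Cov(\psi(X),\chi(X'))|&\leq\|\psi'\|_\infty\|\chi'\|_\infty|\Cov(X,X')|,\\
|\E\psi(X)-\E\psi(X')|&\leq\tfrac12\|\psi''\|_\infty|\E X^2-\E X'^2|.
\end{align*}
\end{enumerate}

\section{Negative Results}
\label{sec:negative}
Our first bound uses the instance with which \citet[Prop.~5.4]{SS19} ruled out approximate envy-freeness.

\begin{proposition}
\label{prop:upper}
If $\nu\geq1$ and $c\geq0$, then $h(k,m,c)\leq\Phi(c/\nu)+O(1/\nu)$, even for binary agents.
\end{proposition}
\begin{proof}
Let every group contain one agent for each $u\in\{0,1\}^G$. In any allocation, the bundle of some group is contained in a set $S$ of size $\lfloor m/k\rfloor$. For a uniformly random member of this group, let
\[
X:=u(S)-u(G)/k=\sum_g(\one_S(g)-1/k)\,u(g).
\]
She is satisfied only if $X\geq-c$. The values $u(g)$ are independent fair bits, so $\E X\leq0$, and the variance of $X$ is
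\[
\sigma^2=\tfrac14\big(|S|(1-2/k)+m/k^2\big)\in[\nu^2-\tfrac14,\ \nu^2].
\]
By (N2) and (N1), $\Pr[X\geq-c]\leq\Phi(c/\sigma)+1/\sigma\leq\Phi(c/\nu)+O(1/\nu)$.
\end{proof}

Letting $m\to\infty$, we see that no fixed $c$ suffices for any $h>1/2$, under any of the three relaxations of proportionality. The next proposition shows that a slack of one good is not enough to approach $1/2$ when $k$ is large.

\begin{proposition}
\label{prop:one}
For every $h>(1-1/k)^{k-1}$, some binary instance has no $h$-democratic \prop{(k-1)} allocation and no $h$-democratic MMS-fair allocation. For every $h>(1-1/k)^{k-2}$, some binary instance has no $h$-democratic PROP1 allocation. Both bounds tend to $1/e$ as $k\to\infty$.
\end{proposition}
\begin{proof}
Let $d=k-1$ for the first statement and $d=k-2$ for the second, and let $m=sk-1$. For each set of $d$ goods, every group has an agent who desires exactly the other goods. She desires $(s-1)k$ or $(s-1)k+1$ goods, respectively. In both cases the fairness notion requires that she receive $s-1$ of them.

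Some group gets at most $s-1$ goods. A member of this group is satisfied only if it gets exactly $s-1$ goods and she desires all of them. The fraction of such members is at most $\binom{m-s+1}{d}/\binom md$, which tends to $(1-1/k)^d$ as $s\to\infty$.
\end{proof}

\section{A Protocol for Any Number of Groups}
\label{sec:protocol}
All our positive results follow from one statement. A \emph{test} is a pair $j=(u_j,t_j)$ with $u_j\in[-1,1]^G$ and $t_j\geq0$. A \emph{panel} is a finite nonempty list of tests. In the simplest application, each group has one panel, with one test for each member.

\begin{theorem}
\label{thm:core}
For every $\eps\in(0,1/2)$ and every integer $L\geq1$, there is an integer $c_0=O((L/\eps)^{60})$ with the following property. Suppose that each of $k\geq2$ groups has $L$ panels. Then there is an allocation such that, for every group $i$ and every panel $Q$ of group $i$, the fraction of tests $j\in Q$ with
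\begin{equation}
\label{eq:pass}
u_j(G_i)\ \geq\ \frac{u_j(G)}{k}-t_j\sd(u_j)-c_0
\end{equation}
is at least $\avg_{j\in Q}\Phi(t_j)-\eps$.
\end{theorem}

We say that test $j$ is \emph{passed} if \eqref{eq:pass} holds.

Let $\eta\leq1/L$ be the reciprocal of an integer, smaller than a suitable absolute constant. We prove the theorem with $O(\eta)$ in place of $\eps$, using the parameters
\[
K=\eta^{-7},\qquad\delta=\eta^{11},\qquad D=\eta^{-34},\qquad\gamma=\eta^{38},\qquad c_0=\eta^{-60}.
\]
Taking $\eta$ to be a small constant multiple of $\eps/L$ then gives the statement.

If $k<K$, all groups form a single \emph{bloc}. Otherwise, we partition the groups arbitrarily into blocs with sizes in $[K,2K)$. For a given bloc, we denote its number of groups by $b$ and its number of panels by $B=bL$, and we set $p=b/k$. Thus
\begin{equation}
\label{eq:sizes}
2\leq b<2\eta^{-7},\qquad B<2\eta^{-8},\qquad\text{and either $b\geq K$ or $p=1$.}
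\end{equation}
Averages over $j,j'\in Q$ range over all ordered pairs, including those with $j=j'$.

\subsection{A rounding lemma}
The first lemma rounds a fractional allocation with a guarantee for each player separately. Apart from a few goods, a player's error vanishes on a prescribed subspace, and prescribed quadratic forms of the error are comparable to their expectations under independent rounding. The factor $\sqrt q$ below is important; a factor $q$ would not suffice for us.

\begin{lemma}
\label{lem:round}
Consider a fractional allocation among any number of players. Each player has a subspace $V\subseteq\mathbb{R}^G$ of dimension at most $d$, and positive semidefinite matrices $H_1,\dots,H_q$; the numbers $d$ and $q\geq1$ may depend on the player. There is an allocation in which each player's fractional bundle $x$ is replaced by a bundle $S$ with $\one_S=x+y+z$, where
\[
y\perp V,\qquad\|z\|_1\leq4(d+2q),\qquad y^\top H_ay\leq16\sqrt q\,\sum_gx(g)(1-x(g))H_a(g,g)\quad\text{for all }a.
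\]
\end{lemma}
\begin{proof}
We change the fractional allocation in steps. A variable, that is, one player's share of one good, is \emph{live} if it lies in $(0,1)$. Only live variables are changed. A player is \emph{released} as soon as she has at most $4(d+2q)$ live variables. We let $y$ be the change in her bundle up to that moment, and $z$ the change afterwards. The bound on $\|z\|_1$ is then immediate.

If the sum on the right-hand side is zero for some $a$, then the rows of $H_a$ vanish on the player's live variables, and we may ignore $H_a$. Scale the other matrices so that this sum is $1$. For an unreleased player with current bundle $\xi$ and $y=\xi-x$, define
\[
E_a:=y^\top H_ay,\qquad R_a:=\sum_g\xi(g)(1-\xi(g))H_a(g,g).
\]
Initially $E_a=0$ and $R_a=1$, and $R_a\geq0$ throughout. Call $a$ \emph{critical} if $E_a\geq8\sqrt q$. Let $\Lambda_a$ be the diagonal part of $H_a$.

In each step we move along a nonzero direction that is supported on the live variables and preserves the total amount of each good. We require that the component $\Delta$ of every unreleased player satisfy:
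\begin{enumerate}[(i)]
\item $\Delta$ is orthogonal to $V$, to every $H_ay$, and to the gradient of every $R_a$;
\item $\sum_a\Delta^\top H_a\Delta\leq8\sum_a\Delta^\top\Lambda_a\Delta$;
\item $\Delta^\top H_a\Delta\leq8\sqrt q\,\Delta^\top\Lambda_a\Delta$ for every critical $a$.
\end{enumerate}
We stop the step when a variable ceases to be live or an index becomes critical.

By (i), a step of length $t$ increases $E_a$ by $t^2\Delta^\top H_a\Delta$ and decreases $R_a$ by $t^2\Delta^\top\Lambda_a\Delta$. In particular, a critical index stays critical, so there are finitely many steps. By (ii), we always have $\sum_aE_a\leq8q$, so a player has at most $\sqrt q$ critical indices. By (iii), $E_a$ grows by at most $8\sqrt q$ after $a$ becomes critical. Hence $E_a\leq16\sqrt q$, as required.

It remains to find a direction whenever some variable is live. Let $H$ be a positive semidefinite $n\times n$ matrix with diagonal part $\Lambda$. After deleting its zero rows and columns, $\Lambda^{-1/2}H\Lambda^{-1/2}$ has trace at most $n$, so at most $n/\theta$ of its eigenvalues exceed a given $\theta>0$. Therefore $\Delta^\top H\Delta\leq\theta\,\Delta^\top\Lambda\Delta$ can be enforced by at most $n/\theta$ homogeneous linear equations. For an unreleased player with $n$ live variables, (i)--(iii) can thus be enforced by at most
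\[
d+2q+\frac n8+\sqrt q\cdot\frac{n}{8\sqrt q}<\frac n2
\]
equations. A good with a live variable has at least two, so the equations for the goods number at most half of all live variables. Altogether there are fewer equations than live variables, and a nonzero solution exists.
\end{proof}

\subsection{Weights and shrinkage}
The next lemma constructs, for each bloc, the linear map that will correct its lottery.

\begin{lemma}
\label{lem:weights}
For each bloc there are a symmetric matrix $T$ with $0\prec T\preceq I$ and a subspace $V$ with $\dim V\leq2BD$ such that the following holds. For tests $j,j'$ of the bloc, define
\[
s_j^2:=\frac{\|Tu_j\|_2^2}{k},\qquad\rho_j:=\sqrt{s_j^2+c_0^2},\qquad f_j:=\frac{Tu_j}{\rho_j},\qquad\Gamma_{jj'}:=\frac{\ip{f_j}{f_{j'}}}{k}.
\]
Note that $\Gamma_{jj}=s_j^2/\rho_j^2\leq1$. Then:
\begin{enumerate}[(a)]
\item $\ip{u_j}{y}=\rho_j\ip{f_j}{y}$ for every $y\perp V$;
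\item $\avg_{j,j'\in Q}\Gamma_{jj'}^2\leq8B/D$ for every panel $Q$ of the bloc;
\item $\|(I-T)y\|_\infty^2\leq\frac{2D\gamma^2}{k^2}\sum_Q\avg_{j\in Q}\ip{f_j}{y}^2$ for every $y$, where $Q$ ranges over the panels of the bloc;
\item $\|f_j\|_\infty\leq2\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\mu_j=1/|Q|$ for each test $j$ in a panel $Q$ of the bloc, so that $\sum_j\mu_j=B$. Given positive weights $w_j$, let
\[
N:=\frac1k\sum_jw_ju_ju_j^\top,\qquad\sigma_j^2:=\frac1k\,u_j^\top(I+N)^{-1}u_j\leq m .
\]
Start with $w_j=D\mu_j/(m+c_0^2)$. While some $j$ has $w_j(\sigma_j^2+c_0^2)<D\mu_j/2$, double $w_j$. Increasing a weight weakly decreases every $\sigma_{j'}$, so the inequality $w_j(\sigma_j^2+c_0^2)\leq D\mu_j$ holds throughout for all $j$. In particular $w_j\leq D\mu_j/c_0^2$, and each weight is doubled at most $\log_2(m+1)$ times. At the end,
\[
D\mu_j/2\leq w_j(\sigma_j^2+c_0^2)\leq D\mu_j\quad\text{for all }j,
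\qquad
N(g,g)\leq\frac{BD}{kc_0^2}\leq\frac{\gamma^2}{k}\quad\text{for all }g.
\]

Let $V$ be spanned by the eigenvectors of $N$ with eigenvalue greater than $1$. Let $T$ be the identity on $V^\perp$, and let it multiply an eigenvector of eigenvalue $\lambda>1$ by $\lambda^{-1/2}$. This gives (a). Since $(I+N)^{-1}\preceq T^2\preceq2(I+N)^{-1}$, we have $\sigma_j^2\leq s_j^2\leq2\sigma_j^2$. Hence $\omega_j:=w_j\rho_j^2$ lies in $[D\mu_j/2,\,2D\mu_j]$.

The matrix
\[
TNT=\frac1k\sum_j\omega_jf_jf_j^\top
\]
has eigenvalues $\min(\lambda,1)$, and its trace is $\sum_j\omega_j\Gamma_{jj}\leq2BD$. Thus $\dim V\leq2BD$. Moreover, for every panel $Q$,
\[
\frac{D^2}{4}\avg_{j,j'\in Q}\Gamma_{jj'}^2\leq\sum_{j,j'}\omega_j\omega_{j'}\Gamma_{jj'}^2=\tr\big((TNT)^2\big)\leq\tr(TNT)\leq2BD,
\]
which is (b).

Write $I-T=N^{1/2}F$, where $F$ vanishes on $V^\perp$ and multiplies an eigenvector of eigenvalue $\lambda>1$ by $(1-\lambda^{-1/2})\lambda^{-1/2}$. By the Cauchy--Schwarz inequality,
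\[
\|(I-T)y\|_\infty^2\leq\max_gN(g,g)\cdot\|Fy\|_2^2\leq\frac{\gamma^2}{k}\,y^\top F^2y .
\]
Comparing eigenvalues shows that $F^2\preceq TNT$ and $F^2\preceq T^2$. The first inequality gives (c). The second gives $\|(I-T)u_j\|_\infty\leq\gamma s_j$. Therefore $\|f_j\|_\infty\leq(1+\gamma s_j)/\rho_j\leq1/c_0+\gamma\leq2\gamma$, which is (d).
\end{proof}

\subsection{The protocol}
Let $f\circ f'$ denote the coordinatewise product. For a panel $Q$, define
\begin{gather*}
H_Q:=\avg_{j\in Q}f_jf_j^\top,\qquad
H'_Q:=\avg_{j\in Q}(f_j\circ f_j)(f_j\circ f_j)^\top,\\
H''_Q:=\avg_{j,j'\in Q}(f_j\circ f_{j'})(f_j\circ f_{j'})^\top .
\end{gather*}
For each test, let $\theta_j:=(t_j\sd(u_j)+c_0)/\rho_j$. Below, $T$, $V$, $b$ and $p$ always refer to the relevant bloc.

\begin{framed}
\noindent\textbf{The corrected lottery protocol:}
\begin{enumerate}
\item \emph{Pools.} Give each bloc the fractional bundle $p\one$. Apply Lemma~\ref{lem:round} with the blocs as players. A bloc uses its subspace $V$ and the $3B$ matrices $H_Q,H'_Q,H''_Q$ of its panels. Call the resulting bundle $P$ its \emph{pool}.
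\item \emph{Lotteries.} In each bloc, give every good of $P$ independently to a uniformly random group of the bloc. Let $S_i$ be the set given to group $i$, and let $Y_i:=\one_{S_i}-\one_P/b$. For a test $j$ of group $i$, let $Z_j:=\ip{f_j}{Y_i}$. Repeat the lottery of this bloc until:
\begin{enumerate}[(L1)]
\item $\|(I-T)Y_i\|_\infty\leq\delta/k$ for each of its groups $i$;
\item in each of its panels $Q$, the fraction of tests with $Z_j+\theta_j\geq\eta$ is at least $\avg_{j\in Q}\Phi(t_j)-4\eta$.
\end{enumerate}
\item \emph{Correction.} Give each group $i$ the fractional bundle
\[
x_i:=\frac\delta k\one+(1-\delta)\big(\one_{S_i}-(I-T)Y_i\big).
\]
\item \emph{Rounding.} Apply Lemma~\ref{lem:round} with the groups as players. A group uses the subspace $V$ of its bloc and the $L$ matrices $H_Q$ of its own panels. Output the resulting allocation $(G_1,\dots,G_k)$.
\end{enumerate}
\end{framed}

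\subsection{Analysis of the protocol}
We first show that a pool is a faithful sample of the goods. Define
\[
\Gamma^P_{jj'}:=\frac1b\sum_{g\in P}f_j(g)f_{j'}(g).
\]

\begin{lemma}
\label{lem:pool}
For every bloc, $\one_P=p\one+y+z$ with $y\perp V$ and $\|z\|_1=O(\eta^{-42})$, and every panel $Q$ of the bloc satisfies
\begin{enumerate}[(a)]
\item $\avg_{j\in Q}(\ip{f_j}{y}/b)^2=O(\eta^3)$;
\item $\avg_{j\in Q}|\Gamma^P_{jj}-\Gamma_{jj}|=O(\eta^{34})$, and hence $\avg_{j\in Q}\Gamma^P_{jj}\leq2$;
\item $\avg_{j,j'\in Q}|\Gamma^P_{jj'}|=O(\eta^{13})$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $y,z$ from Lemma~\ref{lem:round}, with $d=2BD=O(\eta^{-42})$ and $q=3B$. Since $\tr H_Q\leq k$ and $pk=b$,
\[
\frac{y^\top H_Qy}{b^2}\leq\frac{16\sqrt{3B}\,b(1-p)}{b^2}=16\sqrt{\frac{3L}{b}}\,(1-p).
\]
By \eqref{eq:sizes}, either $p=1$ or $L/b\leq\eta^6$. This proves (a).

Next,
\[
\Gamma^P_{jj'}-\Gamma_{jj'}=\frac{\ip{f_j\circ f_{j'}}{y}}{b}+\frac{\ip{f_j\circ f_{j'}}{z}}{b}.
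\]
By Lemma~\ref{lem:weights}(d), the second term is at most $4\gamma^2\|z\|_1=O(\eta^{34})$ in absolute value, and both $H'_Q$ and $H''_Q$ have trace at most $4\gamma^2k$. Hence the mean square of the first term is at most $16\sqrt{3B}\cdot4\gamma^2/b=O(\eta^{72})$, whether we average over pairs with $j=j'$ or over all pairs. The first average gives (b). The second gives (c), because $\avg_{j,j'\in Q}|\Gamma_{jj'}|\leq\sqrt{8B/D}=O(\eta^{13})$ by Lemma~\ref{lem:weights}(b).
\end{proof}

\begin{lemma}
\label{lem:lottery}
Each run of a bloc's lottery satisfies (L1) and (L2) with probability at least $1/2$.
\end{lemma}
\begin{proof}
Let $\kappa:=\sqrt{1-1/b}\geq1/\sqrt2$. For a fixed group $i$, the coordinates $Y_i(g)$ with $g\in P$ are independent and centered, with $\E|Y_i(g)|^3\leq\E Y_i(g)^2=\kappa^2/b$. Hence
\[
\E\big[\ip{f_j}{Y_i}\ip{f_{j'}}{Y_i}\big]=\kappa^2\Gamma^P_{jj'}
\]
for any two tests of the bloc.

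\emph{Condition (L1).} By Lemma~\ref{lem:pool}(b), the sum $\sum_i\sum_Q\avg_{j\in Q}\ip{f_j}{Y_i}^2$ over the groups and panels of the bloc has expectation at most $2bB$. With probability at least $3/4$, it is at most $8bB\leq32\eta^{-15}$. In that case Lemma~\ref{lem:weights}(c) gives, for each $i$,
\[
\|(I-T)Y_i\|_\infty^2\leq64\eta^{27}/k^2\leq\delta^2/k^2 .
\]

\emph{Condition (L2).} Fix a panel $Q$. Let $\psi:\mathbb{R}\to[0,1]$ be smooth, equal to $0$ on $(-\infty,\eta]$ and to $1$ on $[2\eta,\infty)$, with $r$th derivative $O(\eta^{-r})$ for $r\leq3$. Put
\[
X_j:=\psi(Z_j+\theta_j),\qquad X:=\avg_{j\in Q}X_j .
\]
The fraction in (L2) is at least $X$. We bound the variance and the mean of $X$.

Since $\|f_j\|_\infty\leq2\gamma$, fact (N3) shows that replacing $(Z_j,Z_{j'})$ by a Gaussian pair with the same covariance changes each of $\E X_j$, $\E X_{j'}$ and $\E[X_jX_{j'}]$ by $O(\eta^{-3}\gamma(\Gamma^P_{jj}+\Gamma^P_{j'j'}))$. Together with (N4), this yields
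\[
|\Cov(X_j,X_{j'})|=O\big(\eta^{-2}|\Gamma^P_{jj'}|+\eta^{35}(\Gamma^P_{jj}+\Gamma^P_{j'j'})\big).
\]
Averaging over $j,j'\in Q$ and using Lemma~\ref{lem:pool}, we find that the variance of $X$ is $O(\eta^{11})$.

For the mean, let $\zeta$ be a standard normal variable and let $a_j:=s_j/\rho_j$, so that $\Gamma_{jj}=a_j^2$. By (N3), (N4) and Lemma~\ref{lem:pool}(b),
\[
\E X\geq\avg_{j\in Q}\E\psi(\kappa a_j\zeta+\theta_j)-O(\eta^{32})\geq\avg_{j\in Q}\Pr[\kappa a_j\zeta+\theta_j\geq2\eta]-\eta .
\]
Since $b\leq k$ and $T\preceq I$, we have $\sd(u_j)\geq\kappa s_j$, so $\theta_j\geq t_j\kappa a_j+c_0/\rho_j$. There are two cases.
\begin{itemize}
\item If $c_0/\rho_j\geq2\eta$, then the probability above is at least $\Pr[\zeta\geq-t_j]=\Phi(t_j)$.
\item Otherwise $a_j^2=1-c_0^2/\rho_j^2>1-4\eta^2$, so $\kappa a_j\geq1/2$. The probability is then at least $\Phi(t_j-4\eta)\geq\Phi(t_j)-2\eta$.
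\end{itemize}
Hence $\E X\geq\avg_{j\in Q}\Phi(t_j)-3\eta$. By Chebyshev's inequality, (L2) fails for $Q$ with probability $O(\eta^9)$. The bloc has fewer than $2\eta^{-8}$ panels, so (L2) fails with probability $O(\eta)\leq1/4$.
\end{proof}

The corrected allocation is nearly integral, so rounding it causes little error.

\begin{lemma}
\label{lem:final}
The vectors $x_1,\dots,x_k$ form a fractional allocation. For every group $i$, we have $\one_{G_i}=x_i+y'+z'$ with $y'\perp V$ and $\|z'\|_1=O(\eta^{-42})$, and $\avg_{j\in Q}\ip{f_j}{y'}^2=O(\eta^3)$ for every panel $Q$ of group $i$.
\end{lemma}
\begin{proof}
The vectors $Y_i$ of a bloc sum to zero, and the sets $S_1,\dots,S_k$ partition $G$. Hence $\sum_ix_i=\one$. By (L1), we have $0\leq x_i(g)\leq2\delta/k$ for $g\notin S_i$, and $x_i(g)\geq1-\delta$ for $g\in S_i$. This proves the first claim. Since $S_i\subseteq P$, Lemma~\ref{lem:pool}(b) also gives
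\[
\sum_gx_i(g)(1-x_i(g))H_Q(g,g)\leq\frac{2\delta}{k}\tr H_Q+\delta b\avg_{j\in Q}\Gamma^P_{jj}\leq3b\delta .
\]
Now apply Lemma~\ref{lem:round} with $d=2BD$ and $q=L$. It bounds $\|z'\|_1$ as claimed, and gives $y'^\top H_Qy'\leq48\sqrt L\,b\delta=O(\eta^3)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
By Lemma~\ref{lem:lottery}, the protocol terminates with probability $1$. Fix a group $i$ and one of its panels $Q$. Since $\one_{S_i}-Y_i=\one_P/b$ and $p/b=1/k$, Lemmas~\ref{lem:pool} and~\ref{lem:final} give
\[
\one_{G_i}-\frac1k\one=(1-\delta)\Big(TY_i+\frac{y+z}{b}\Big)+y'+z' .
\]
Take the inner product with $u_j$ for $j\in Q$. We have $\ip{u_j}{TY_i}=\rho_jZ_j$, and Lemma~\ref{lem:weights}(a) applies to $y$ and $y'$. Therefore
\[
u_j(G_i)-\frac{u_j(G)}{k}=(1-\delta)\rho_j(Z_j+e_j),
\]
where
\[
e_j:=\frac{\ip{f_j}{y}}{b}+\frac{\ip{f_j}{y'}}{1-\delta}+\frac{\ip{u_j}{z}}{b\rho_j}+\frac{\ip{u_j}{z'}}{(1-\delta)\rho_j}.
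\]
The first two terms have mean square $O(\eta^3)$ over $j\in Q$. The last two are $O(\eta^{18})$, because $\|u_j\|_\infty\leq1$ and $\rho_j\geq\eta^{-60}$. By Markov's inequality, the fraction of tests in $Q$ with $|e_j|>\eta$ is $O(\eta)$.

If $Z_j+\theta_j\geq\eta$ and $|e_j|\leq\eta$, then
\[
u_j(G_i)-u_j(G)/k\geq-(1-\delta)\rho_j\theta_j\geq-t_j\sd(u_j)-c_0,
\]
so test $j$ is passed. By (L2), this happens for a fraction at least $\avg_{j\in Q}\Phi(t_j)-O(\eta)$ of the panel.
\end{proof}

\begin{remark}
The protocol is efficient in the real-arithmetic model. The proofs of Lemmas~\ref{lem:round} and~\ref{lem:weights} use polynomially many arithmetic operations and diagonalizations of symmetric matrices. Each lottery is run at most twice in expectation.
\end{remark}

\section{Fairness Guarantees}
\label{sec:guarantees}

\subsection{A constant number of goods}
We start with the strongest of our three relaxations of proportionality.

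\begin{theorem}
\label{thm:half}
For every $\eps\in(0,1/2)$ there is an integer $c=O(\eps^{-60})$ such that every instance, with any number $k$ of groups, has an allocation with both of the following properties.
\begin{enumerate}[(a)]
\item It is $(1/2-\eps)$-democratic \prop{(ck)}, and hence $(1/2-\eps)$-democratic PROP$c$.
\item In every group $i$, a fraction at least $1-\eps$ of the members have $u(G_i)\geq(1-\eps)\,u(G\setminus C)/k$ for some $C\subseteq G\setminus G_i$ with $|C|\leq ck$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $c_0$ be given by Theorem~\ref{thm:core} for $\eps/2$ and $L=2$. Put $c:=4(c_0+\lceil\eps^{-2}\rceil)$ and $t:=2/\sqrt\eps$, so that $\Phi(t)\geq1-\eps/2$.

Consider a member of group $i$. If she values at most $ck$ goods positively, she is satisfied in both senses by every allocation, and we set $v:=0$. Otherwise, let $M$ be a set of her $ck$ best goods, and scale $u$ so that the least valuable good in $M$ is worth $1$. Define $v\in[0,1]^G$ by $v(g)=1-1/k$ for $g\in M$, and $v(g)=u(g)$ for $g\notin M$. She contributes the test $(v,0)$ to the first panel of her group and the test $(v,t)$ to the second.

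Take the allocation of Theorem~\ref{thm:core}. In every group, the fractions of passed tests in the two panels are at least $1/2-\eps$ and $1-\eps$. For an agent with $v\neq0$, let $C:=M\setminus G_i$. For every $\alpha\in[1/2,1]$,
\begin{align*}
u(G_i)-\frac{\alpha\,u(G\setminus C)}{k}
&=u(G_i\setminus M)+\Big(1-\frac\alpha k\Big)u(G_i\cap M)-\frac{\alpha\,u(G\setminus M)}{k}\\
&\geq v(G_i)-\frac{\alpha\,v(G)}{k}+\alpha c\Big(1-\frac1k\Big)\\
&\geq v(G_i)-\frac{\alpha\,v(G)}{k}+\frac c4 .
\end{align*}
If her first test is passed, this is nonnegative for $\alpha=1$, which proves (a). Since $\sd(v)^2\leq v(G)/k$, the AM--GM inequality gives $t\sd(v)\leq\eps\,v(G)/k+\eps^{-2}$. Hence, if her second test is passed, the expression is nonnegative for $\alpha=1-\eps$, which proves (b).
\end{proof}

Part (b) gives maximin share guarantees to large majorities.

\begin{corollary}
For every $\eps\in(0,1/2)$ there is an integer $c'$ such that every instance with $k$ groups has a $(1-\eps)$-democratic $1$-out-of-$c'k$ MMS-fair allocation.
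\end{corollary}
\begin{proof}
Let $c'=c+2$, and consider an agent who satisfies Theorem~\ref{thm:half}(b). In any partition into $c'k$ bundles, at least $2k$ bundles avoid her set $C$. One of them is worth at most $u(G\setminus C)/(2k)\leq u(G_i)$.
\end{proof}

\subsection{The optimal trade-off}
We now match Proposition~\ref{prop:upper}.

\begin{theorem}
\label{thm:curve}
For all $k\geq2$, $m\geq1$ and $c\geq1$,
\[
h(k,m,c)=\Phi\bigg(\frac{2kc}{\sqrt{m(k-1)}}\bigg)+O(c^{-1/61}).
\]
\end{theorem}
\begin{proof}
The main term is $\Phi(c/\nu)$. If $\nu\geq\sqrt c$, the upper bound follows from Proposition~\ref{prop:upper}. Otherwise it is trivial, since $\Phi(c/\nu)\geq\Phi(\sqrt c)\geq1-1/c$.

For the lower bound, we may assume that $c$ exceeds a large constant. Choose $\eps=O(c^{-1/61})$ with $\eps<1/2$ such that the constant of Theorem~\ref{thm:core} for $L=2$ satisfies $c_0\leq\eps c$. Put $t:=(c-c_0)/\nu$. Scale every nonzero utility vector so that $u_{\max}=1$; agents with $u=0$ are always satisfied. The first panel of each group contains the test $(2u-\one,t)$ for every member. The second contains the single test $(\one,0)$.

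Since $\Phi(0)-\eps>0$, the allocation of Theorem~\ref{thm:core} passes this single test, so $|G_i|\geq m/k-c_0$ for all $i$. We have $\sd(2u-\one)\leq2\nu$, and $u$ is the average of $2u-\one$ and $\one$. Hence a member of group $i$ whose test is passed has
\[
u(G_i)-\frac{u(G)}{k}\geq-\frac{2\nu t+c_0}{2}-\frac{c_0}{2}=-c .
\]
By (N1), the fraction of such members is at least $\Phi((1-\eps)c/\nu)-\eps\geq\Phi(c/\nu)-3\eps$.
\end{proof}

Since $\nu$ is of order $\sqrt{m/k}$, we obtain the following from Theorems~\ref{thm:half} and~\ref{thm:curve}.

\begin{corollary}
\label{cor:phase}
Fix $h\in(0,1)$, and consider the least $c$ for which an $h$-democratic PROP-minus-$c$ allocation always exists. If $h<1/2$, it is bounded independently of $k$ and $m$. If $h>1/2$, it equals $(\Phi^{-1}(h)+o(1))\nu$ as $m/k\to\infty$, uniformly in $k$.
\end{corollary}

\subsection{Matching the uniform lottery}
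Our last guarantee adapts to the individual agents.

\begin{theorem}
\label{thm:lottery}
For every $\eps\in(0,1/2)$ there is $c=O(\eps^{-60})$ such that the following holds for all $k$. Suppose that each agent $j$ has a target $\tau_j\leq u_j(G)/k$, and let $\pi_j$ be the probability that the uniform lottery gives her utility at least $\tau_j$. There is an allocation such that, in every group, the fraction of members $j$ with utility at least $\tau_j-c\,u_{j,\max}$ is at least $\avg_j\pi_j-\eps$, where the average is over the group.
\end{theorem}
\begin{proof}
Scale each nonzero $u_j$, together with $\tau_j$, so that $u_{j,\max}=1$. If $\sd(u_j)\geq2/\eps$, put $t_j:=(u_j(G)/k-\tau_j)/\sd(u_j)$; then $\Phi(t_j)\geq\pi_j-\eps/2$ by (N2). Otherwise put $t_j:=2/\eps$; then $\Phi(t_j)\geq1-\eps/2$ and $t_j\sd(u_j)\leq4/\eps^2$. Apply Theorem~\ref{thm:core} with $\eps/2$ and $L=1$ to the tests $(u_j,t_j)$, and take $c:=c_0+4/\eps^2$.
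\end{proof}

Suppose that all agents are binary, desire $r$ goods, and need $s\leq r/k$ of them. \citet[Prop.~5.2]{SS19} proved that one cannot guarantee $s$ desired goods to a fraction of every group larger than
\[
\frac1{k^r}\sum_{i=s}^r\binom ri(k-1)^{r-i}.
\]
This expression is exactly $\pi_j$. By Theorem~\ref{thm:lottery}, one can guarantee $s-c$ desired goods to this fraction minus $\eps$, where $c$ does not depend on $k$, $r$ or $s$.

\section{Conclusion and Future Work}
For additive agents, the fraction $1/k$ is a limitation of envy-freeness and not of proportionality. With a constant slack, the threshold for proportionality is $1/2$ for any number of groups. With a growing slack, the optimal fraction follows the normal curve. Several questions remain open.
\begin{itemize}
\item Our slack tends to infinity as $h$ approaches $1/2$. For $k\geq3$, is there a constant slack that suffices for $h=1/2$ exactly?
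\item Our constants are far too large for practical use, and we have not tried to optimize the exponents. In particular, we do not know whether PROP1, or MMS-fairness for binary agents, can be guaranteed to a fraction independent of $k$. By Proposition~\ref{prop:one}, such a fraction is at most $1/e$.
\item Can any fractional allocation, and not just the equal one, be rounded so that almost half of every group loses only a constant number of goods? A positive answer would extend our results to groups with unequal entitlements.
\end{itemize}

\begin{thebibliography}{99}
\small
\bibitem[Bansal(2019)]{Ban19} N.~Bansal. On a generalization of iterated and randomized rounding. In \emph{STOC}, 2019. arXiv:1811.01597.
\bibitem[Bansal and Garg(2017)]{BG17} N.~Bansal and S.~Garg. Algorithmic discrepancy beyond partial coloring. In \emph{STOC}, 2017. arXiv:1611.01805.
\bibitem[Beck and Fiala(1981)]{BF81} J.~Beck and T.~Fiala. ``Integer-making'' theorems. \emph{Discrete Applied Mathematics}, 3:1--8, 1981.
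\bibitem[Dupr\'e la Tour(2026)]{Dup26} M.~Dupr\'e la Tour. Bad news for couples: Bounds for fair division of indivisible items among groups. arXiv:2601.01012, 2026.
\bibitem[Ezra and Garbuz(2026)]{EG26} T.~Ezra and T.~Garbuz. Fair share allocations for almost all agents. arXiv:2609.33234, 2026.
\bibitem[Forster(2002)]{For02} J.~Forster. A linear lower bound on the unbounded error probabilistic communication complexity. \emph{Journal of Computer and System Sciences}, 65:612--625, 2002.
\bibitem[G\"olz and Yaghoubizade(2025)]{GY25} P.~G\"olz and H.~Yaghoubizade. Fair division among couples and small groups. arXiv:2508.13432, 2025.
\bibitem[Harshaw et~al.(2024)]{HSSZ24} C.~Harshaw, F.~S\"avje, D.~A. Spielman, and P.~Zhang. Balancing covariates in randomized experiments with the Gram--Schmidt walk design. \emph{Journal of the American Statistical Association}, 119, 2024.
\bibitem[Hosseini and Searns(2021)]{HS21} H.~Hosseini and A.~Searns. Guaranteeing maximin shares: Some agents left behind. In \emph{IJCAI}, 2021. arXiv:2105.09383.
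\bibitem[Larsen(2019)]{Lar19} K.~G. Larsen. Constructive discrepancy minimization with hereditary L2 guarantees. In \emph{STACS}, 2019.
\bibitem[Lewis(1978)]{Lew78} D.~R. Lewis. Finite dimensional subspaces of $L_p$. \emph{Studia Mathematica}, 63:207--212, 1978.
\bibitem[Manurangsi and Meka(2026)]{MM26} P.~Manurangsi and R.~Meka. Tight lower bound for multicolor discrepancy. In \emph{SOSA}, 2026.
\bibitem[Manurangsi and Suksompong(2022)]{MS22} P.~Manurangsi and W.~Suksompong. Almost envy-freeness for groups: Improved bounds via discrepancy theory. \emph{Theoretical Computer Science}, 930:179--195, 2022.
\bibitem[Manurangsi and Suksompong(2024)]{MS24} P.~Manurangsi and W.~Suksompong. Ordinal maximin guarantees for group fair division. arXiv:2404.11543, 2024.
\bibitem[Segal-Halevi and Suksompong(2019)]{SS19} E.~Segal-Halevi and W.~Suksompong. Democratic fair allocation of indivisible goods. \emph{Artificial Intelligence}, 277:103167, 2019. Statement numbers refer to arXiv:1709.02564.
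\bibitem[Shekhovtsov et~al.(2026)]{SSCK26} A.~Shekhovtsov, G.~Sokolov, M.~Cherniavskii, and A.~Kupavskii. Nearly tight bounds for proportional group fair divisions and one-sided discrepancy. arXiv:2609.03682, 2026.
\bibitem[Shevtsova(2010)]{She10} I.~G. Shevtsova. An improvement of convergence rate estimates in the Lyapunov theorem. \emph{Doklady Mathematics}, 82:862--864, 2010.
\bibitem[Shmoys and Tardos(1993)]{ST93} D.~B. Shmoys and \'E.~Tardos. An approximation algorithm for the generalized assignment problem. \emph{Mathematical Programming}, 62:461--474, 1993.
\bibitem[Suksompong(2018)]{Suk18} W.~Suksompong. Approximate maximin shares for groups of agents. \emph{Mathematical Social Sciences}, 92:40--47, 2018.
\end{thebibliography}

\end{document}
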